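\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=2cm,footskip=1cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{noitemsep,label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dzs}{\mathcal{D}_0(\Sigma)}
\newcommand{\CS}{\mathscr{C}_\Sigma}
\newcommand{\rhoz}{\rho_{(0)}}
\newcommand{\rhod}{\rho_{(d)}}
\DeclareMathOperator{\supp}{supp}

\title{The Zero Mass Limit of the Proca Field in Curved Spacetimes: A Short Proof}
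\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schambach and Sanders determined which smeared quantum Proca fields on a globally hyperbolic spacetime have a zero mass limit: the test form must be the sum of a co-closed test form and a closed test form which annihilates the external current. We give a short proof of their theorem. The dependence on the mass is read off from a single solution of a wave equation in five dimensions, and convergence in the field algebra is tested in the Schr\"odinger representation. This removes the energy estimates and the symmetrization procedure of the original proof. The only input from the theory of partial differential equations is the existence and uniqueness of advanced and retarded solutions.

The argument applies to arbitrary currents. These include the conserved currents for which the classical background fields presupposed by the original definition of the limit do not exist.
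\end{abstract}

\section{Introduction}

Proca's equation describes a vector potential of mass $m>0$. Setting $m=0$ turns it into Maxwell's equation, but the Proca propagator contains a factor $m^{-2}$, so only some observables can survive the limit $m\to0$. Building on the thesis \cite{Schambach}, Schambach and Sanders identified the surviving field operators in an arbitrary globally hyperbolic spacetime \cite[Theorem 3.11]{SS}. Up to trivial observables, they are those smeared with co-closed test forms. The limit therefore singles out the gauge equivalence by exact forms, which had been advocated on physical grounds in \cite{SDH}.

In this paper we give a simpler proof of this theorem. There are three issues to address.

Firstly, the fundamental solutions of $\square+m^2$ must be shown to be continuous in the mass. In \cite[Theorem 3.2 and Appendix B]{SS} this takes an energy estimate which is locally uniform in $m$, two inductions over the number of derivatives and the Sobolev embedding theorem. Related results on parameter dependence have since been obtained with Fredholm theory \cite{Fewster} and microlocal analysis \cite{Strohmaier}. We will instead write the massive solutions as the cosine transform of one massless solution on $\M\times\IR$, which makes their smoothness in $m$ evident. Trading a mass for an extra dimension is an old idea: it is a form of Hadamard's method of descent \cite{Hadamard}, and Strohmaier and Zelditch use an extra circle to study mass asymptotics on stationary spacetimes \cite{SZ}.

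Secondly, the limit is taken in a quotient of a tensor algebra, and one has to deduce that the initial data themselves converge. For this purpose \cite[Lemma A.3]{SS} constructs, degree by degree, a continuous projection onto the symmetric tensors whose kernel is the ideal of the commutation relations. We will see that a few continuous linear functionals on the quotient suffice. The familiar Schr\"odinger representation supplies them.

Thirdly, the convergence of the initial data has to be turned into a condition on the test form. This step is already short in \cite[Lemma 3.6]{SS}. We keep its ideas and supply the construction of the Cauchy surfaces that it needs.

Section \ref{sec:field} sets up the theory at a fixed mass and constructs the linear functionals. Section \ref{sec:limit} treats the dependence on the mass and proves the main result, Theorem \ref{thm:main}. We conclude in Section \ref{sec:conclusion}. Appendix \ref{app} settles when the background fields used to define the limit exist. No result of \cite{Schambach,SS} is assumed anywhere.

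We end this section with our conventions. Let $(\M,g)$ be a connected, oriented and time-oriented four-dimensional spacetime of signature $(-,+,+,+)$. We assume that it is globally hyperbolic, i.\,e.\ it has a Cauchy surface, a subset met exactly once by each inextendible time-like curve. The letter $\Sigma$ always stands for a smooth space-like Cauchy surface, with future unit normal $n$. For compact $K,L\subset\M$ the sets $J^\pm(K)$ are closed, and the sets $J^+(K)\cap J^-(L)$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact \cite[Appendix A.5]{BGP}. By \cite[Theorem 1.1]{BS} we may write
\begin{equation}
\M=\IR\times S,\qquad g=-\beta\,dt^2+h_t,
\end{equation}
where $\beta>0$ is smooth, the $h_t$ are Riemannian metrics on $S$ and each level set of $t$ is a Cauchy surface.

We write $\Omega^p(\M)$ for the smooth complex $p$-forms and $\Omega^p_0(\M)$ for the compactly supported ones (test forms), with their usual topologies. The metrics define bilinear integral pairings $\langle\cdot,\cdot\rangle_\M$ and $\langle\cdot,\cdot\rangle_\Sigma$. The formal adjoint of $d$ is $\delta$, and $\square=d\delta+\delta d$. The closed and the co-closed test one-forms make up the spaces $\Omega^1_{0,d}(\M)$ and $\Omega^1_{0,\delta}(\M)$. Currents and background fields are real.

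\section{The Proca field in curved spacetimes}\label{sec:field}

\subsection{The classical Proca field}

A differential operator on a vector bundle over a spacetime is normally hyperbolic if it is locally $-g^{\mu\nu}\partial_\mu\partial_\nu$ plus terms of lower order. An example is $\square+m^2$. We use the following textbook result \cite[Theorem 3.1.1 and Corollary 3.4.3]{BGP}, which concerns one fixed operator.

\begin{theorem}[Advanced and retarded solutions]\label{thm:green}
Let $P$ be a normally hyperbolic operator over a globally hyperbolic spacetime of any dimension, and let $f$ be a smooth section with compact support. For each sign there is exactly one smooth solution of $Pu^\pm=f$ which is supported in $J^\pm(K)$ for some compact $K$. It satisfies $\supp u^\pm\subset J^\pm(\supp f)$.
\end{theorem}

For $P=\square+m^2$ with $m\in\IR$ and a test form $F$, we denote these solutions by $E_m^\pm F$, and we set $E_m=E_m^--E_m^+$. By uniqueness, $E_m^\pm$ commutes with $d$ and $\delta$.

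Proca's equation with mass $m>0$ and current $j\in\Omega^1(\M)$ is
\begin{equation}\label{eq:proca}
(\delta d+m^2)A=j.
\end{equation}
The product of $\delta d+m^2$ and $1+m^{-2}d\delta$, in either order, is $\square+m^2$. Hence the fundamental solutions of $\delta d+m^2$ and their difference are
\begin{equation}\label{eq:G}
G_m^\pm=(1+m^{-2}d\delta)E_m^\pm,\qquad G_m=G_m^--G_m^+.
\end{equation}
A closed form satisfies $(\delta d+m^2)F''=m^2F''$. For $F'\in\Omega^1_{0,\delta}(\M)$ and $F''\in\Omega^1_{0,d}(\M)$ we therefore have
\begin{equation}\label{eq:special}
G_m^\pm F'=E_m^\pm F',\qquad G_m^\pm F''=m^{-2}F'',\qquad G_m(F'+F'')=E_mF'.
\end{equation}

The initial data $\rho A=(\rhoz A,\rhod A)$ of a one-form $A$ are the pullbacks to $\Sigma$ of $A$ and of $dA(n,\cdot)$. We put $\Dzs=\Omega^1_0(\Sigma)\oplus\Omega^1_0(\Sigma)$ and
\begin{equation}
\kappa_mF=\rho\,G_mF\in\Dzs,\qquad
\sigma\big((a,b),(a',b')\big)=\langle a,b'\rangle_\Sigma-\langle b,a'\rangle_\Sigma.
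\end{equation}
Let $A$ solve (\ref{eq:proca}). Integrating the divergence of $A^\nu(dB)_{\mu\nu}-B^\nu(dA)_{\mu\nu}$ over $J^\pm(\Sigma)$, with $B=G_m^\mp F$, and adding the results gives Green's formula
\begin{equation}\label{eq:green}
\langle A,F\rangle_\M=\sum_\pm\langle j,G_m^\mp F\rangle_{J^\pm(\Sigma)}-\sigma(\rho A,\kappa_mF).
\end{equation}
For the source free solution $A=G_mH$ with $H\in\Omega^1_0(\M)$ it reads
\begin{equation}\label{eq:symplectic}
\langle F,G_mH\rangle_\M=\sigma(\kappa_mF,\kappa_mH).
\end{equation}

\subsection{The quantum Proca field}

We recall the algebras used in \cite{SS}. The field algebra $\mathscr{A}_{m,j}$ is the unital $^*$-algebra with generators $\A_{m,j}(F)$, linear in $F\in\Omega^1_0(\M)$, and with the relations $\A_{m,j}(F)^*=\A_{m,j}(\overline F)$ and
\begin{equation}
\A_{m,j}\big((\delta d+m^2)F\big)=\langle j,F\rangle_\M\one,\qquad
[\A_{m,j}(F),\A_{m,j}(H)]=\ii\langle F,G_mH\rangle_\M\one.
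\end{equation}
Different masses are compared in an algebra of initial data, which does not depend on $m$.

\begin{definition}
The Borchers-Uhlmann algebra $\mathcal{BU}(\Dzs)$ is the algebraic tensor algebra of $\Dzs$. It is topologized as a subspace of the locally convex direct sum
\begin{equation}\label{eq:BU}
\IC\oplus\bigoplus_{N\ge1}\Gamma_0\big((T^*\Sigma\oplus T^*\Sigma)^{\boxtimes N}\big)
\end{equation}
of spaces of complex test sections over $\Sigma^N$. The \emph{algebra of initial data} $\CS$ is its quotient by the two-sided ideal generated by all $u\otimes v-v\otimes u-\ii\sigma(u,v)\one$, with the quotient topology. We write $\Phi:\Dzs\to\CS$ for the canonical continuous linear map.
\end{definition}

Each solution $\varphi_m$ of (\ref{eq:proca}) defines a homomorphism $\mathscr{A}_{m,j}\to\CS$ by
\begin{equation}\label{eq:X}
\A_{m,j}(F)\longmapsto X_m^\Sigma(F)\coloneqq\langle\varphi_m,F\rangle_\M\one+\Phi(\kappa_mF).
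\end{equation}
Indeed, the relations are respected because of $G_m(\delta d+m^2)F=0$ and (\ref{eq:symplectic}). This is the map called $\Lambda_m\circ\Psi_{\varphi_m}^{-1}$ in \cite{SS}. The next lemma allows us to extract information from the convergence of such elements.

\begin{lemma}\label{lem:functional}
For each $q\in\Omega^1_0(\Sigma)$ there is a continuous linear functional $\ell_q$ on $\CS$ with $\ell_q(\one)=1$ and $\ell_q(\Phi(a,b))=\langle a,q\rangle_\Sigma$.
\end{lemma}

\begin{proof}
Consider the polynomials in the linear functions $q\mapsto\langle a,q\rangle_\Sigma$ on $\Omega^1_0(\Sigma)$, where $a\in\Omega^1_0(\Sigma)$. Let $\Phi(a,b)$ act on them as $\langle a,q\rangle_\Sigma-\ii\partial_b$, where $\partial_b$ is the derivative in the direction $b$. These operators have the commutators $\ii\sigma$, so they define a representation of $\CS$. Apply $X\in\CS$ to the constant polynomial $1$ and evaluate at $q$:
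\begin{equation}
\ell_q(X)\coloneqq(X1)(q).
\end{equation}
This functional has the stated values. By the Leibniz rule,
\begin{equation}
\ell_q\big(\Phi(a_1,b_1)\cdots\Phi(a_N,b_N)\big)
=\sum_{\mathcal P}\ \prod_{(k,l)\in\mathcal P}\big(-\ii\langle b_k,a_l\rangle_\Sigma\big)\prod_{r\text{ unpaired}}\langle a_r,q\rangle_\Sigma,
\end{equation}
where $\mathcal P$ runs over all sets of disjoint pairs $k<l$ in $\{1,\dots,N\}$. Each summand is a distribution on $\Sigma^N$: it restricts a test section to the diagonal $\{x_k=x_l\text{ for }(k,l)\in\mathcal P\}$, contracts one component with the metric and with $q$, and integrates. Thus the lift of $\ell_q$ to $\mathcal{BU}(\Dzs)$ is the restriction of a continuous functional on (\ref{eq:BU}), and $\ell_q$ is continuous.
\end{proof}

\section{The zero mass limit}\label{sec:limit}

\subsection{Continuity in the mass}

All the analysis that we need is contained in the following lemma.

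\begin{lemma}[Descent]\label{lem:descent}
For every $F\in\Omega^p_0(\M)$, the forms $(E_m^\pm F)(x)$ are jointly smooth in $(m,x)\in\IR\times\M$. In particular, $E_m^\pm F\to E_0^\pm F$ in $\Omega^p(\M)$ as $m\to0$.
\end{lemma}

\begin{proof}
Give $\M\times\IR$ the metric $g+dy^2$. A causal (time-like) curve $(\gamma,y)$ projects to a causal (time-like) curve $\gamma$ in $\M$, and $\dot y^2\le-g(\dot\gamma,\dot\gamma)\le\beta\,\dot t^{\,2}$. Since $t$ is monotone along $\gamma$,
\begin{equation}\label{eq:speed}
\int|dy|\le2\max_C|t|\cdot\max_C\sqrt\beta\qquad\text{if $\gamma$ stays in a compact set $C$.}
\end{equation}
In particular, if $\gamma$ has an end point, then so does $(\gamma,y)$. Inextendible time-like curves therefore project to inextendible ones. Hence $\Sigma\times\IR$ is a Cauchy surface, and $\M\times\IR$ is globally hyperbolic.

Fix $R>0$ and a non-zero test function $\chi\ge0$ supported in $[-1/R,1/R]$, so that
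\begin{equation}
c(m)\coloneqq\int_\IR\chi(y)\cos(my)\,dy>0\qquad\text{for }|m|<R.
\end{equation}
The operator $\square-\partial_y^2$ acts on $y$-dependent $p$-forms on $\M$, i.\,e.\ on sections of the pullback of $\Lambda^pT^*\M$ to $\M\times\IR$, and it is normally hyperbolic. Let $U^\pm$ be the solutions of
\begin{equation}
(\square-\partial_y^2)U^\pm=\chi(y)F(x)
\end{equation}
given by Theorem \ref{thm:green}, and put $K=\supp F$. Every $(x,y)\in\supp U^\pm$ is reached from $K\times\supp\chi$ by a future, respectively past, directed causal curve, so $x\in J^\pm(K)$. If $x$ lies in a compact set $L$, the projection of this curve stays in the compact set $J^\pm(K)\cap J^\mp(L)$. By (\ref{eq:speed}), $|y|$ is then bounded uniformly for $x\in L$. It follows that
\begin{equation}
u_m^\pm(x)\coloneqq\int_\IR U^\pm(x,y)\cos(my)\,dy
\end{equation}
is smooth in $(m,x)$ and supported in $J^\pm(K)$. Two partial integrations in $y$ give $(\square+m^2)u_m^\pm=c(m)F$. By uniqueness, $E_m^\pm F=u_m^\pm/c(m)$ for $|m|<R$, and $R$ was arbitrary.
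\end{proof}

\subsection{The classical case}

We now determine when the initial data of $G_mF$ converge. The proof follows the ideas of \cite[Lemma 3.6]{SS}.

\begin{lemma}\label{lem:classical}
For $F\in\Omega^1_0(\M)$ the following are equivalent, with all limits taken as $m\to0$:
\begin{enumerate}
\item $F=F'+F''$ with $F'\in\Omega^1_{0,\delta}(\M)$ and $F''\in\Omega^1_{0,d}(\M)$;
\item $\kappa_mF$ converges in $\Dzs$ for every $\Sigma$;
\item $\langle\rhoz G_mF,q\rangle_\Sigma$ converges for every $\Sigma$ and every $q\in\Omega^1_0(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) holds, then $G_mF=E_mF'$ converges in $\Omega^1(\M)$ by (\ref{eq:special}) and Lemma \ref{lem:descent}. Its initial data are supported in the fixed compact set $\Sigma\cap\bigcup_\pm J^\pm(\supp F')$, which proves (ii). Clearly (ii) implies (iii).

Assume (iii). By (\ref{eq:G}) and Lemma \ref{lem:descent},
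\begin{equation}
m^2G_mF=m^2E_mF+E_md\delta F\longrightarrow W\coloneqq E_0d\delta F.
\end{equation}
Since $m^2\langle\rhoz G_mF,q\rangle_\Sigma\to0$ for all $q$, the pullback of $W$ to every $\Sigma$ vanishes.

Given $x\in\M$, choose a real test function $f$ such that $df$ and $dt$ are linearly independent at $x$. For small $\varepsilon>0$ the function $\tau=t+\varepsilon f$ has a time-like gradient everywhere. Along an inextendible time-like curve it is strictly monotone, and it takes all real values, because $t$ does and $\tau-t$ is bounded. So the level sets of $t$ and $\tau$ through $x$ are both smooth space-like Cauchy surfaces. Their tangent spaces together span $T_x\M$, and hence $W=0$.

The form $F''\coloneqq E_0^+d\delta F=E_0^-d\delta F$ is therefore supported in the compact set $J^+(\supp F)\cap J^-(\supp F)$. From $F''=dE_0^+\delta F$ we get $dF''=0$ and $\delta F''=\square E_0^+\delta F=\delta F$. Thus (i) holds with $F'=F-F''$.
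\end{proof}

The classical criterion of \cite{SS}, for solutions with fixed initial data, follows at once. It is not needed for the quantum case.

\begin{corollary}
Let $j\in\Omega^1(\M)$ and $F\in\Omega^1_0(\M)$. The right-hand side of (\ref{eq:green}) converges as $m\to0$ for every $\Sigma$ and all fixed data $\rho A\in\Omega^1(\Sigma)\oplus\Omega^1(\Sigma)$ if and only if $F=F'+F''$ as in (i) with $\langle j,F''\rangle_\M=0$.
\end{corollary}

\begin{proof}
Comparing the data $(0,q)$ and $(0,0)$ shows that convergence implies (iii), and hence (i). Given (i), Equation (\ref{eq:special}) and Lemma \ref{lem:descent} show that the right-hand side is $m^{-2}\langle j,F''\rangle_\M$ plus convergent terms.
\end{proof}

\subsection{The quantum case}

By a \emph{background} for $j$ we mean a family $\{\varphi_m\}_{m>0}$ of smooth solutions of $(\delta d+m^2)\varphi_m=j$. We call it \emph{continuous} if $m\mapsto\varphi_m$ extends to a continuous map $[0,\infty)\to\Omega^1(\M)$, in which case $\delta d\varphi_0=j$. For field operators, \cite[Definition 3.10]{SS} reads as follows.

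\begin{definition}[Zero mass limit]\label{def:limit}
The operator $\A_{m,j}(F)$ \emph{has a zero mass limit} if the elements $X_m^\Sigma(F)$ of (\ref{eq:X}) converge in $\CS$ as $m\to0$, for every $\Sigma$ and every continuous background. The limit is \emph{trivial} if they always converge to $0$.
\end{definition}

This definition presupposes that $j$ has a continuous background, a point to which we return below. Our proof needs less. We call a background \emph{admissible} if $\langle\varphi_m,F'\rangle_\M$ converges as $m\to0$ for each $F'\in\Omega^1_{0,\delta}(\M)$. Continuous backgrounds are admissible, and every current has an admissible background (Lemma \ref{lem:backgrounds}).

\begin{theorem}[Existence of the zero mass limit]\label{thm:main}
Let $j\in\Omega^1(\M)$ and $F\in\Omega^1_0(\M)$, and fix any admissible background. Then $X_m^\Sigma(F)$ converges in $\CS$ as $m\to0$ for every $\Sigma$ if and only if
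\begin{equation}\label{eq:criterion}
F=F'+F''\quad\text{with}\quad F'\in\Omega^1_{0,\delta}(\M),\quad F''\in\Omega^1_{0,d}(\M),\quad\langle j,F''\rangle_\M=0.
\end{equation}
If moreover $F'=0$, then $X_m^\Sigma(F)=0$ for all $m>0$ and all $\Sigma$.

In particular, if $j$ has a continuous background, then $\A_{m,j}(F)$ has a zero mass limit if and only if (\ref{eq:criterion}) holds, and the limit is trivial when $F'=0$.
\end{theorem}

\begin{proof}
For any decomposition $F=F'+F''$ into a co-closed and a closed test form, the identity $F''=m^{-2}(\delta d+m^2)F''$ gives
\begin{equation}\label{eq:scalar}
\langle\varphi_m,F\rangle_\M=\langle\varphi_m,F'\rangle_\M+m^{-2}\langle j,F''\rangle_\M.
\end{equation}
As the background is admissible, this converges exactly when $\langle j,F''\rangle_\M=0$.

Suppose that (\ref{eq:criterion}) holds. Then both terms of (\ref{eq:X}) converge, by (\ref{eq:scalar}) and Lemma \ref{lem:classical}. If $F'=0$, both vanish, by (\ref{eq:scalar}) and (\ref{eq:special}).

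Conversely, suppose that $X_m^\Sigma(F)$ converges for every $\Sigma$. By Lemma \ref{lem:functional}, so do
\begin{equation}
(\ell_q-\ell_0)\big(X_m^\Sigma(F)\big)=\langle\rhoz G_mF,q\rangle_\Sigma
\qquad\text{and}\qquad
\ell_0\big(X_m^\Sigma(F)\big)=\langle\varphi_m,F\rangle_\M
\end{equation}
for all $q\in\Omega^1_0(\Sigma)$. The first gives $F=F'+F''$ by Lemma \ref{lem:classical}, and the second gives $\langle j,F''\rangle_\M=0$ by (\ref{eq:scalar}).

The last assertion follows because (\ref{eq:criterion}) does not involve the background.
\end{proof}

The last assertion is \cite[Theorem 3.11]{SS}. That theorem is stated for conserved currents, $\delta j=0$, with the existence of a continuous background left implicit. If there is none, then Definition \ref{def:limit} holds vacuously for every $F$, and the ``only if'' part cannot be read literally. For example, take the flat spacetime $\IR\times\mathbb{T}^3$, the conserved current $j=dt$ and a test form $F=f(t)\,dt$ with $\int f\ne0$. Then $dF=0$ and $\langle j,F\rangle_\M\ne0$, so $\delta d\varphi_0=j$ has no solution. Moreover, (\ref{eq:criterion}) fails: $F'$ would be both closed and co-closed, and hence $F'=E_0^+\square F'=0$. The first part of Theorem \ref{thm:main} shows that the criterion (\ref{eq:criterion}) remains correct for such currents once admissible backgrounds are used.

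\section{Conclusion and Outlook}\label{sec:conclusion}

We have derived the theorem of Schambach and Sanders from three short lemmas, with no restriction on the topology of the spacetime or the support of the current. The dependence on the mass was obtained from Theorem \ref{thm:green}, which is needed in any case to define the field algebra, by applying it in one more dimension. On the algebraic side, the functionals $\ell_q$ made a description of the ideal of the commutation relations unnecessary.

The proof of Lemma \ref{lem:descent} applies unchanged to $P+m^2$ for any normally hyperbolic operator $P$, so it may be useful for other massless limits. It relies on causal support, however, and gives no control over two-point functions. It therefore does not address the question raised in \cite{SS} of whether conditions on states can restore Maxwell's equation in the limit.

\appendix
\section{Existence of backgrounds}\label{app}

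The following lemma describes the scope of Theorem \ref{thm:main}. It is not used in its proof.

\begin{lemma}\label{lem:backgrounds}
Every current $j\in\Omega^1(\M)$ has an admissible background. It has a continuous background if and only if $j=\delta\omega$ for some $\omega\in\Omega^2(\M)$.
\end{lemma}

\begin{proof}
Using a partition of unity, write a given real form $\omega\in\Omega^p(\M)$ as a locally finite sum $\sum_k(\omega_k^++\omega_k^-)$ of real test forms with $\supp\omega_k^\pm\subset\{\pm t\ge-1\}$. Put
\begin{equation}
B_m=\sum_k\big(E_m^+\omega_k^++E_m^-\omega_k^-\big).
\end{equation}
On a compact set $L$, a term can contribute only if $\supp\omega_k^\pm$ meets the compact set $J^\mp(L)\cap\{\pm t\ge-1\}$. This leaves a finite set of terms which does not depend on $m$. Hence $(\square+m^2)B_m=\omega$, and $B_m(x)$ is smooth in $(m,x)\in\IR\times\M$ by Lemma \ref{lem:descent}.

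For $\omega=j$, the forms $\varphi_m=(1+m^{-2}d\delta)B_m$ solve (\ref{eq:proca}). They are admissible, since $\langle\varphi_m,F'\rangle_\M=\langle B_m,F'\rangle_\M$ when $\delta F'=0$.

If $j=\delta\omega$, we may take $\omega$ real and apply the construction to it. Then $\varphi_m=\delta B_m$ satisfies $(\delta d+m^2)\varphi_m=\delta(\square+m^2)B_m=j$, so it is a continuous background. Conversely, a continuous background gives $j=\delta(d\varphi_0)$.
\end{proof}

\end{document}
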